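\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{A short proof of global regularity for the one-dimensional stochastic Quantum-Navier-Stokes equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donatelli, Pescatore and Spirito proved that the one-dimensional stochastic Quantum-Navier-Stokes equations with viscosity $\rho^\alpha$, $0\le\alpha\le\frac12$, have a unique global strong pathwise solution. We give a short, self-contained proof of their theorem, including the local theory. In terms of density and momentum the system is parabolic, and one linear energy inequality constructs the solution for as long as the norms controlled by the Bresch-Desjardins entropy stay finite. Global existence then follows at once from the entropy balance. We use neither stochastic compactness nor moment estimates, and the initial data need not have finite moments.
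\end{abstract}
\medbreak
{\small\textbf{Key words and phrases:} Stochastic Quantum-Navier-Stokes equations; Strong pathwise solutions; Bresch-Desjardins entropy; Parabolic systems.}

\section{Introduction}
On the torus $\T=\R/\mathbb Z$, the density $\rho>0$ and the velocity $u$ of a randomly forced viscous quantum fluid obey
\begin{equation}\label{QNS}
\begin{cases}
\dd\rho+\partial_x(\rho u)\,\dd t=0,\\[1mm]
\dd(\rho u)+\partial_x(\rho u^2+\rho^\gamma)\,\dd t=\Big[\partial_x(\rho^\alpha\partial_xu)+\rho\,\partial_x\Big(\dfrac{\partial_{xx}\sqrt\rho}{\sqrt\rho}\Big)\Big]\dd t+\mathbb G(\rho,\rho u)\,\dd W,
\end{cases}
\end{equation}
with $\gamma>1$, $\alpha\ge0$, and random initial data
\begin{equation}\label{IC}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
This is a Navier-Stokes-Korteweg system whose capillarity coefficient is proportional to $1/\rho$.

Without noise and capillarity, Mellet and Vasseur \cite{MV} obtained global strong solutions by using the Bresch-Desjardins (BD) entropy \cite{BD} to exclude vacuum. Germain and LeFloch \cite{GL} studied this entropy for general capillarities. For \eqref{QNS}, Donatelli, Pescatore and Spirito \cite{DPS} proved local well-posedness for $\alpha\ge0$ and global well-posedness for $\alpha\in[0,\frac12]$. Pescatore \cite{P} extended their results to other power-law capillarities, which we do not consider. For noise of the form $\rho\,\sigma(x)\,\dd W$ the problem can be reduced to a random PDE. This is done in \cite{DPS2}, which also contains a stability estimate in $H^1\times L^2$.

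For multiplicative noise, the proofs in \cite{DPS,P} have two long parts. The local theory follows \cite{BFH}: the system is truncated in $W^{2,\infty}$, martingale solutions are obtained by tightness and Skorokhod's theorem, and the Gy\"ongy-Krylov method leads back to the original probability space. The entropy does not control $W^{2,\infty}$. So the global theory needs a second hierarchy of higher order estimates, with its own stopping times.

Our proof dispenses with both the compactness method and the second hierarchy. Since
\begin{equation}\label{bohm}
\rho\,\partial_x\Big(\frac{\partial_{xx}\sqrt\rho}{\sqrt\rho}\Big)=\frac12\partial_x(\rho\,\partial_{xx}\log\rho)=\frac12\partial_x\Big(\rho_{xx}-\frac{\rho_x^2}{\rho}\Big),
\end{equation}
in terms of the momentum $m=\rho u$ the system \eqref{QNS} reads
\begin{equation}\label{cons}
\dd\rho=-m_x\,\dd t,\qquad
\dd m=\partial_x\big(\tfrac12\rho_{xx}+\rho^{\alpha-1}m_x-F(\rho,\rho_x,m)\big)\dd t+\mathbb G(\rho,m)\,\dd W,
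\end{equation}
where
\[
F(\rho,\rho_x,m)=\rho^\gamma+\rho^{-1}\big(m^2+\tfrac12\rho_x^2\big)+\rho^{\alpha-2}m\rho_x .
\]
The continuity equation and the third order term are now linear. An energy built on $m+\eps\rho_x$ dissipates both $m_x$ and $\rho_{xx}$, so $F$ is of lower order and no cancellation between nonlinear terms is needed. As $F$ is only quadratic in $(\rho_x,m)$, it is enough to truncate the range of $\rho$ and the $H^1\times L^2$ norm of $(\rho,m)$. The BD entropy controls exactly these quantities. The same energy inequality shows that the Galerkin approximations are Cauchy in probability on the given probability space.

The tools themselves are known. Parabolic smoothing of the density in Korteweg fluids is used in \cite{DD,K}, and cross terms between the velocity and the density gradient are classical for compressible flows \cite{MN}. The direct comparison of Galerkin approximations follows Glatt-Holtz and Ziane \cite{GZ}, and our Lipschitz estimate is of the kind used in the variational theory of stochastic PDEs \cite{LR,AV}. The entropy computation is a condensed form of those in \cite{GL,DPS}. Our contribution is to combine these tools so that the local theory already reaches the level of the entropy.

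Section \ref{sec:main} contains the assumptions and the statements. In Section \ref{sec:global} we deduce the global theorem from the local one, which we prove in Section \ref{sec:local}. The Appendix lists the facts from stochastic calculus that we use and proves a Gronwall lemma.

\section{Main results}\label{sec:main}
\subsection{Preliminaries}
We write $\int$ for $\int_\T\dd x$ and $\|\cdot\|$ for the norm of $L^2(\T)$. For a finite or infinite sequence of functions, $\|\xi\|^2=\sum_k\|\xi_k\|^2$. Let $X^j=H^{j+1}(\T)\times H^j(\T)$. For $U=(\rho,m)$ we put
\[
v=(\rho,\rho_x,m),\qquad \|U\|_j=\|(1-\partial_x^2)^{j/2}v\| .
\]
We shall use the inequalities
\begin{equation}\label{interp}
\|v\|_{L^\infty}^2\le C\|U\|_0\|U\|_1,\qquad
\|U\|_i\|U\|_{l+1}\le\|U\|_1\|U\|_{i+l}\quad(i\ge1,\ l\ge0).
\end{equation}
The first is the one-dimensional Sobolev inequality. The second holds because $j\mapsto\log\|U\|_j$ is convex, by H\"older's inequality for the Fourier coefficients. We also set
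\[
B(U)=\max\big\{\|\log\rho\|_{L^\infty},\ \|\partial_x\log\rho\|,\ \|m/\rho\|\big\}
\]
if $\min\rho>0$, and $B(U)=\infty$ otherwise. The map $B:X^0\to[0,\infty]$ is continuous.

Fix an integer $s\ge3$ and a probability space $(\Omega,\mathfrak F,\PP)$ with a complete right-continuous filtration $(\mathfrak F_t)$. The cylindrical Wiener process $W$ is given by independent $(\mathfrak F_t)$-Brownian motions $W_k$, and
\[
\mathbb G(\rho,m)\,\dd W=\sum_{k\ge1}G_k(x,\rho,m)\,\dd W_k .
\]
We assume that $G_k\in C^s(\T\times[0,\infty)\times\R)$ and that
\begin{equation}\label{G}
|G_k|\le g_k(\rho+|m|),\qquad |\partial^l_{x,\rho,m}G_k|\le g_k\quad(1\le l\le s),\qquad \Gamma:=\sum_kg_k^2<\infty .
\end{equation}
The initial data are $\mathfrak F_0$-measurable and satisfy
\begin{equation}\label{data}
(\rho_0,u_0)\in H^{s+1}(\T)\times H^s(\T),\qquad \min\rho_0>0\qquad\text{a.s.}
\end{equation}
The map $(\rho,u)\mapsto U=(\rho,\rho u)$ is a homeomorphism of the set $\{\min\rho>0\}\subset X^s$. We use both sets of unknowns, and write $U_0=(\rho_0,\rho_0u_0)$.

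The notation $\dd Y\le b\,\dd t+\dd M$ means that $Y$ is a real It\^o process with drift at most $b$. The letter $M$ stands for a continuous local martingale, which may change from line to line. Random variables $Y_n$ are \emph{bounded in probability} if $\sup_n\PP(|Y_n|>\lambda)\to0$ as $\lambda\to\infty$.

\subsection{Definitions and main theorems}
The notions of solution are those of \cite{DPS}. (We omit the condition $u>0$ printed in Definition 2.1 there, which is a misprint; compare \cite{P}.)

\begin{definition}[Local strong pathwise solution]\label{def:local}
A triple $(\rho,u,\zeta)$ is a local strong pathwise solution of \eqref{QNS}--\eqref{IC} if
\begin{itemize}
\item[(1)] $\zeta$ is an a.s.\ positive stopping time;
\item[(2)] $(\rho,u)(\cdot\wedge\zeta)$ is adapted, has continuous paths in $H^{s+1}\times H^s$, and $\rho(\cdot\wedge\zeta)>0$;
\item[(3)] almost surely, \eqref{IC} holds and \eqref{QNS} holds in integral form on $[0,t\wedge\zeta]$ for all $t\ge0$.
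\end{itemize}
\end{definition}

\begin{definition}[Maximal strong pathwise solution]\label{def:max}
We call $(\rho,u,(\tau_R)_{R\in\mathbb N},\tau)$ a maximal strong pathwise solution if every $(\rho,u,\tau_R)$ is a local strong pathwise solution, $\tau_R\uparrow\tau$ a.s., and on $\{\tau<\infty\}$
\begin{equation}\label{maxcond}
\tau_R<\tau,\qquad \sup_{t\le\tau_R}\max\big\{\|\log\rho(t)\|_{W^{2,\infty}},\|u(t)\|_{W^{2,\infty}}\big\}\ge R .
\end{equation}
It is global if $\tau=\infty$ a.s. Uniqueness refers to $\tau$ and to $(\rho,u)$ on $[0,\tau)$.
\end{definition}

\begin{theorem}[Local existence]\label{thm:local}
Let $s\ge3$ be an integer, $\gamma>1$ and $\alpha\ge0$, and assume \eqref{G} and \eqref{data}. Then \eqref{QNS}--\eqref{IC} has a unique maximal strong pathwise solution. Moreover,
\begin{equation}\label{blowup}
\sup_{t<\tau}B(U(t))=\infty\qquad\text{a.s.\ on }\{\tau<\infty\}.
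\end{equation}
\end{theorem}

\begin{theorem}[Global existence]\label{thm:global}
If in addition $0\le\alpha\le\frac12$, this solution is global.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.3 and 2.4 of \cite{DPS}. There it is also assumed that $s\ge4$, that $\sum_kg_k<\infty$, and that $\rho_0$ and $1/\rho_0$ have a deterministic bound. For global existence, \cite{DPS} further requires the data to have finite moments of all orders.
\end{remark}

\section{Global regularity}\label{sec:global}
In this section $(\rho,u,(\tau_R),\tau)$ is the solution given by Theorem \ref{thm:local}.

\subsection{A priori estimates}
Put $w=\partial_x\log\rho$ and $Q=\rho^{\alpha-1}w$, and let $V=u+Q$ be the effective velocity. The sum of the mass, the energy and the BD entropy is
\[
\cH=\int\Big(\rho+\frac12\rho\,(u^2+V^2+w^2)+\frac{2\rho^\gamma}{\gamma-1}\Big).
\]

\begin{proposition}[Entropy estimate]\label{prop:entropy}
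If $0\le\alpha\le1$, then $\sup_{t<T\wedge\tau}\cH(t)<\infty$ a.s.\ for every $T<\infty$.
\end{proposition}

\begin{proof}
We work on $[0,T\wedge\tau_R]$. Since $s\ge3$, the continuity equation holds in $H^2$ and the momentum equation holds in $H^1\subset C(\T)$. So we may apply It\^o's formula at each $x$ and then integrate over $\T$.

Multiply the continuity equation by $\rho^{\beta-2}$ and differentiate in $x$. This gives, for any real $\beta$,
\begin{equation}\label{transport}
\rho\,(\partial_t+u\partial_x)(\rho^{\beta-1}w)=-(\rho^\beta u_x)_x .
\end{equation}
Let $S=\frac12\rho w_x-\rho^\gamma$. By \eqref{bohm}, and by \eqref{transport} with $\beta=\alpha$,
\[
\rho(\dd u+uu_x\,\dd t)=(S+\rho^\alpha u_x)_x\,\dd t+\mathbb G\,\dd W,\qquad
\rho(\dd V+uV_x\,\dd t)=S_x\,\dd t+\mathbb G\,\dd W .
\]
The continuity equation gives the rule $\dd\int\rho\varphi=\int\rho(\dd\varphi+u\varphi_x\,\dd t)$. Put $I=\sum_k\int G_k^2/\rho$. Using \eqref{transport} with $\beta=1$ in the third line, we find
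\begin{align*}
\dd\int\tfrac12\rho u^2&=\Big(\tfrac12I-\int Su_x-\int\rho^\alpha u_x^2\Big)\dd t+\dd M,\\
\dd\int\tfrac12\rho V^2&=\Big(\tfrac12I-\int Su_x-\int SQ_x\Big)\dd t+\dd M,\\
\dd\int\Big(\rho+\tfrac12\rho w^2+\frac{2\rho^\gamma}{\gamma-1}\Big)&=\Big(2\int Su_x\Big)\dd t .
\end{align*}
Now $Q_x=\rho^{\alpha-1}(w_x+(\alpha-1)w^2)$ and $\int\rho^\alpha w^2w_x=-\frac\alpha3\int\rho^\alpha w^4$. Therefore
\[
\int SQ_x=\int\Big(\tfrac12\rho w_xQ_x+(\rho^\gamma)_xQ\Big)
=\int\rho^\alpha\Big(\frac12w_x^2+\frac{\alpha(1-\alpha)}6w^4+\gamma\rho^{\gamma-1}w^2\Big)\ge0 .
\]
By \eqref{G}, $I\le2\Gamma\int\rho(1+u^2)\le4\Gamma\cH$. Adding the three identities, we obtain
\[
\dd\cH\le4\Gamma\cH\,\dd t+\dd M .
\]
By Lemma \ref{lem:gronwall}, the variables $\sup_{t\le T\wedge\tau_R}\cH(t)$ are bounded in probability. They increase with $R$, so their limit is a.s.\ finite.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
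Since $\alpha\le\frac12$, we have $1\le\rho+\rho^{2\alpha-1}$. Hence
\[
\|w\|^2\le\int\rho w^2+\int\rho(V-u)^2\le4\cH .
\]
By conservation of mass, $\rho(t)$ takes the value $\int\rho_0$ at some point. Consequently
\[
\|\log\rho\|_{L^\infty}\le\Big|\log\int\rho_0\Big|+2\sqrt{\cH},\qquad
\|u\|^2\le2\cH\,e^{\|\log\rho\|_{L^\infty}} .
\]
By Proposition \ref{prop:entropy}, $B(U)$ is a.s.\ bounded on $[0,T\wedge\tau)$ for every $T\in\mathbb N$. In view of \eqref{blowup}, $\tau=\infty$ a.s.\qed

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}
\subsection{The approximating system}
Fix $R\in\mathbb N$. If $B(U)\le R$, then $e^{-R}\le\rho\le e^R$ and $\|U\|_0\le K:=e^R(1+2R)$. Choose a smooth function $\chi:\R\to(0,\infty)$ that is the identity on $[e^{-R},e^R]$ and has compactly supported derivative. Let $\theta(U)=\min\{1,(K+1-\|U\|_0)^+\}$, and define
\[
a(\rho)=\chi(\rho)^{\alpha-1},\qquad f(U)=\theta(U)\,F(\chi(\rho),\rho_x,m),\qquad \sigma(U)=\big(G_k(\cdot,\chi(\rho),m)\big)_{k\ge1}.
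\]
The system
\begin{equation}\label{trunc}
\dd\rho=-m_x\,\dd t,\qquad
\dd m=\partial_x\big(\tfrac12\rho_{xx}+a(\rho)m_x-f(U)\big)\dd t+\sigma(U)\,\dd W,\qquad U(0)=U_0,
\end{equation}
agrees with \eqref{cons} as long as $B(U)\le R$.

\begin{proposition}\label{prop:trunc}
System \eqref{trunc} has an adapted solution with paths in $C([0,\infty);X^s)$. Any continuous adapted $X^s$-valued process that solves \eqref{trunc} up to a stopping time coincides with it up to that time.
\end{proposition}

The proof occupies the rest of this subsection. The constants $C$, and those implicit in $\lesssim$, depend only on $R,s,\alpha,\gamma,\Gamma$. We write $\partial=\partial_x$, and denote by $P_N$ the orthogonal projection onto trigonometric polynomials of degree at most $N$.

\subsubsection{Linear and nonlinear estimates}
Fix $\eps\in(0,\frac12]$ with $2\eps\le a\le1/(2\eps)$ on $\R$. For $Z=(r,q)$ let
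\[
E(Z)=\|q+\eps r_x\|^2+\tfrac12\|r_x\|^2+\|r\|^2 .
\]
This quadratic form is comparable to $\|Z\|_0^2$.

\begin{lemma}\label{lem:linear}
Let $P$ be the identity or one of the $P_N$. Let $Z=(r,q)=PZ$ be an It\^o process in $X^0$, with values in $X^1$, such that
\[
\dd r=-q_x\,\dd t,\qquad \dd q=P\partial\big(\tfrac12r_{xx}+Aq_x+\phi\big)\dd t+P\xi\,\dd W,
\]
where $2\eps\le A(\omega,t,x)\le1/(2\eps)$ and $\|\phi\|^2+\|\xi\|^2$ is a.s.\ locally integrable in time. Then
\[
\dd E(Z)+\tfrac\eps2\|Z\|_1^2\,\dd t\le C\big(E(Z)+\|\phi\|^2+\|\xi\|^2\big)\dd t+\dd M .
\]
\end{lemma}

\begin{proof}
Put $z=q+\eps r_x$ and $b=A-\eps$, so that $\dd z=P\partial(\frac12r_{xx}+bq_x+\phi)\,\dd t+P\xi\,\dd W$ and $Pz=z$. By It\^o's formula, the drift of $E(Z)$ is
\begin{align*}
&-\int z_x(r_{xx}+2bq_x+2\phi)+\|P\xi\|^2+\int q_xr_{xx}+2\int r_xq\\
&\qquad=-\int\big(bq_x^2+bz_x^2+\eps(1-\eps b)r_{xx}^2\big)-2\int z_x\phi+\|P\xi\|^2+2\int r_xq .
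\end{align*}
To conclude, use $b\ge\eps$, $\eps b\le\frac12$, $2|z_x\phi|\le\eps z_x^2+\phi^2/\eps$, and $\|Z\|_1^2\le\|q_x\|^2+\|r_{xx}\|^2+2\|Z\|_0^2$.
\end{proof}

\begin{lemma}\label{lem:nonlinear}
For $U,\tilde U\in X^1$,
\begin{gather}
\|f(U)\|^2\lesssim1+\|U\|_1,\qquad \|\sigma(U)\|\lesssim1+\|U\|_0,\label{growth}\\
\begin{split}
\|(a(\rho)-a(\tilde\rho))\tilde m_x\|+\|f(U)-f(\tilde U)\|&+\|\sigma(U)-\sigma(\tilde U)\|\\
&\lesssim\big(1+\|U\|_1+\|\tilde U\|_1\big)\|U-\tilde U\|_0 .
\end{split}\label{lip}
\end{gather}
For $1\le j\le s$ and $U\in X^{j+1}$,
\begin{equation}\label{tame}
\|[\partial^j,a(\rho)]m_x\|+\|\partial^jf(U)\|+\|\partial^j\sigma(U)\|\lesssim(1+\|U\|_1)^j\,(1+\|U\|_j).
\end{equation}
\end{lemma}

\begin{proof}
Write $f=\theta f_0$. Then $f_0$ is a sum of terms $c(\rho)$ and $c(\rho)v_iv_l$, where $v_i,v_l$ are components of $v=(\rho,\rho_x,m)$ and $c$ is bounded together with each of its derivatives. If $\theta(U)\ne0$, then $\|v\|\le K+1$, and \eqref{interp} gives
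\begin{equation}\label{f0}
\|f_0(U)\|\lesssim1+\|v\|_{L^\infty}\|v\|\lesssim1+\|U\|_1^{1/2}.
\end{equation}
Together with \eqref{G}, this proves \eqref{growth}.

The first and third terms in \eqref{lip} are estimated using $\|\rho-\tilde\rho\|_{L^\infty}\lesssim\|U-\tilde U\|_0$ and \eqref{G}. For the second we may assume by symmetry that $\|U\|_0\le\|\tilde U\|_0$. We may also assume $\theta(U)\neq0$, since otherwise $f(U)=f(\tilde U)=0$. Write
\[
f(U)-f(\tilde U)=\big(\theta(U)-\theta(\tilde U)\big)f_0(U)+\theta(\tilde U)\big(f_0(U)-f_0(\tilde U)\big).
\]
For the first summand use \eqref{f0} and $|\theta(U)-\theta(\tilde U)|\le\|U-\tilde U\|_0$. For the second, since $\|v\|\le K+1$,
\[
\|f_0(U)-f_0(\tilde U)\|\lesssim\big(1+\|v\|_{L^\infty}\big)\|\rho-\tilde\rho\|_{L^\infty}+\big(\|v\|_{L^\infty}+\|\tilde v\|_{L^\infty}\big)\|v-\tilde v\| .
\]
This proves \eqref{lip}.

For \eqref{tame}, consider a product of $n\ge1$ derivatives of components of $v$, of orders $i_1\ge\dots\ge i_n\ge0$ with sum at most $j$. Estimate the first factor in $L^2$ and the others in $L^\infty$. By \eqref{interp}, the $L^2$ norm of the product is at most
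\[
C\|U\|_{\max(i_1,1)}\|U\|_{i_2+1}\cdots\|U\|_{i_n+1}\le C\|U\|_1^{n-1}\|U\|_j .
\]
Apply the chain rule to $\partial^jf$, to $\partial^j\sigma_k$ and to
\[
[\partial^j,a(\rho)]m_x=\sum_{i=1}^j\binom ji\,\partial^{i-1}\big(a'(\rho)\rho_x\big)\,\partial^{j-i+1}m,
\]
recalling that $\rho_x$ is itself a component of $v$. Each resulting term is a coefficient bounded by $C$ (by $Cg_k$ in the case of $\sigma_k$), either alone or multiplied by such a product with $n\le j+1$. The only exceptions are the terms $\theta\,c^{(j)}(\rho)\rho_x^jv_iv_l$ of $\partial^jf$. Their norm is at most $C\theta\|v\|\|v\|_{L^\infty}^{j+1}\lesssim\|U\|_1^{j+1}$.
\end{proof}

\subsubsection{Galerkin approximation and uniform estimates}
Let $U_N=(\rho_N,m_N)=P_NU_N$ solve
\begin{equation}\label{galerkin}
\dd\rho_N=-\partial m_N\,\dd t,\qquad
\dd m_N=P_N\partial\big(\tfrac12\partial^2\rho_N+a_N\partial m_N-f_N\big)\dd t+P_N\sigma_N\,\dd W,
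\end{equation}
with $U_N(0)=P_NU_0$, where $a_N=a(\rho_N)$, $f_N=f(U_N)$ and $\sigma_N=\sigma(U_N)$. This equation is finite-dimensional. Its coefficients are locally Lipschitz by \eqref{lip} and grow at most linearly by \eqref{growth}, so $U_N$ exists for all times. Fix $T<\infty$ and set
\[
\cN_j(U)=\sup_{t\le T}\|U\|_j^2+\int_0^T\|U\|_{j+1}^2\,\dd t .
\]
We claim that
\begin{equation}\label{uniform}
\big(\cN_j(U_N)\big)_{N\ge1}\ \text{ is bounded in probability for }0\le j\le s .
\end{equation}
Apply Lemma \ref{lem:linear} to $Z=\partial^jU_N$, with
\[
P=P_N,\qquad A=a_N,\qquad \phi=[\partial^j,a_N]\partial m_N-\partial^jf_N,\qquad \xi=\partial^j\sigma_N .
\]
For $j=0$, \eqref{growth} and Young's inequality give
\[
\dd E(U_N)+\tfrac\eps4\|U_N\|_1^2\,\dd t\le C\big(E(U_N)+1\big)\dd t+\dd M,
\]
and \eqref{uniform} follows from Lemma \ref{lem:gronwall}. For $j\ge1$, \eqref{tame} gives
\[
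\dd E(Z)+\tfrac\eps2\|Z\|_1^2\,\dd t\le h_N\big(E(Z)+1+\|U_N\|_0^2\big)\dd t+\dd M,\qquad h_N=C(1+\|U_N\|_1)^{2j},
\]
and $E(Z(0))\lesssim\|U_0\|_s^2$. If $j=1$, then $\int_0^Th_N\,\dd t$ is bounded in probability by the case $j=0$, so Lemma \ref{lem:gronwall} gives \eqref{uniform}. If $j\ge2$, this integral is bounded in probability by the case $j=1$, and we conclude in the same way.

\subsubsection{Convergence}
Let $L>N$ and $P_N^\perp=1-P_N$. The difference $Z=U_L-U_N$ satisfies the hypotheses of Lemma \ref{lem:linear} with $P=P_L$, $A=a_L$ and
\[
\phi=(a_L-a_N)\partial m_N-(f_L-f_N)+P_N^\perp(a_N\partial m_N-f_N),\qquad
\xi=\sigma_L-\sigma_N+P_N^\perp\sigma_N .
\]
We estimate the differences by \eqref{lip}. For the remaining terms we use $\|P_N^\perp\varphi\|\le N^{-1}\|\partial\varphi\|$ and \eqref{tame} with $j=1$. The result is
\begin{align*}
\dd E(Z)+\tfrac\eps2\|Z\|_1^2\,\dd t\le{}&C\big(1+\|U_L\|_1^2+\|U_N\|_1^2\big)E(Z)\,\dd t\\
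&+CN^{-2}\big(1+\|U_N\|_1^4+\|U_N\|_2^2\big)\dd t+\dd M .
\end{align*}
Also $E(Z(0))\lesssim N^{-2}\|U_0\|_1^2$. By \eqref{uniform} and Lemma \ref{lem:gronwall}, $\cN_0(U_L-U_N)\to0$ in probability as $L,N\to\infty$. Hence there is a continuous adapted $X^0$-valued process $U$ on $[0,\infty)$ such that $\cN_0(U_N-U)\to0$ in probability for every $T$.

\subsubsection{Identification and regularity of the limit}
By \eqref{lip}, the terms $a_N\partial m_N$, $f_N$ and $\sigma_N$ converge in probability, in the $L^2((0,T)\times\T)$ norm, to $a(\rho)m_x$, $f(U)$ and $\sigma(U)$. So do their images under $P_N$. We can therefore pass to the limit in the integral form of \eqref{galerkin}, in $L^2\times H^{-1}$, and $U$ solves \eqref{trunc}.

The functional $\cN_s=\sup_n\cN_s\circ P_n$ is lower semicontinuous on $C([0,T];X^0)$. Thus $\PP(\cN_s(U)>\lambda)\le\liminf_N\PP(\cN_s(U_N)>\lambda)$, and \eqref{uniform} shows that $\cN_s(U)<\infty$ a.s.

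It remains to check continuity in $X^s$. By \eqref{tame}, the functions
\[
\Phi=\partial^s\big((a(\rho)-1)m_x-f(U)\big),\qquad \Xi=\partial^s\sigma(U)
\]
satisfy $\int_0^T(\|\Phi\|^2+\|\Xi\|^2)\,\dd t<\infty$ a.s. Let $J=P_L-P_N$ with $L>N$, and apply Lemma \ref{lem:linear} to $Z=J\partial^sU$, with $P=P_L$, $A=1$, $\phi=J\Phi$ and $\xi=J\Xi$. By dominated convergence,
\[
E(Z(0))+\int_0^T\big(\|J\Phi\|^2+\|J\Xi\|^2\big)\dd t\longrightarrow0\quad\text{a.s.\ as }L,N\to\infty .
\]
By Lemma \ref{lem:gronwall}, $(P_NU)$ is Cauchy in probability in $C([0,T];X^s)$. Its limit is $U$, which therefore has continuous paths in $X^s$.

\subsubsection{Pathwise uniqueness}
Let $\tilde U$ be a continuous adapted $X^s$-valued solution of \eqref{trunc} up to a stopping time $\zeta$. Since $s\ge3$, the difference $Z=U-\tilde U$ is an It\^o process in $X^0$ on $[0,\zeta]$. Apply Lemma \ref{lem:linear} with $P$ the identity, $A=a(\rho)$ and
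\[
\phi=(a(\rho)-a(\tilde\rho))\tilde m_x-f(U)+f(\tilde U),\qquad \xi=\sigma(U)-\sigma(\tilde U).
\]
By \eqref{lip}, $\dd E(Z)\le C(1+\|U\|_1^2+\|\tilde U\|_1^2)E(Z)\,\dd t+\dd M$. Since $Z(0)=0$, Lemma \ref{lem:gronwall}, applied to a constant sequence, gives $Z=0$ on $[0,\zeta]$. This proves Proposition \ref{prop:trunc}.\qed

\subsection{Existence and uniqueness for the original system}
Let $U^R$ be the solution of \eqref{trunc}, and let $\zeta_R=\inf\{t\ge0:B(U^R(t))\ge R\}$, with $\inf\emptyset=\infty$. Then $U^R$ solves \eqref{cons} up to $\zeta_R$.

Conversely, let $\tilde U$ be a continuous adapted $X^s$-valued solution of \eqref{cons} up to a stopping time $\zeta$, with positive density and initial value $U_0$. Until $B(\tilde U)$ reaches $R$, it solves \eqref{trunc} and hence equals $U^R$. Therefore
\begin{equation}\label{consistent}
\tilde U=U^R\quad\text{on }[0,\zeta\wedge\zeta_R].
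\end{equation}

\emph{Existence.} Taking $(\tilde U,\zeta)=(U^{R+1},\zeta_{R+1})$ in \eqref{consistent}, we see that $\zeta_R\le\zeta_{R+1}$ and that $U^{R+1}=U^R$ on $[0,\zeta_R]$. Define $\tau=\lim_R\zeta_R$, and $U=U^R$ on $[0,\zeta_R]$. If $R>B(U_0)$, then $\zeta_R>0$. If moreover $\zeta_R<\infty$, then $B(U(\zeta_R))=R$ by continuity, and so $\zeta_R<\zeta_{R+1}\le\tau$. This proves \eqref{blowup}. Now set
\[
\tau_R=\zeta_{R+\lceil B(U_0)\rceil},\qquad R\ge1 .
\]
These are positive stopping times, because $B(U_0)$ is finite and $\mathfrak F_0$-measurable, and they increase to $\tau$. Since $B(U)\le\max\{\|\log\rho\|_{W^{2,\infty}},\|u\|_{W^{2,\infty}}\}$, they satisfy \eqref{maxcond}. Thus $(\rho,m/\rho,(\tau_R),\tau)$ is a maximal strong pathwise solution.

\emph{Uniqueness.} Let $\tilde U$ be another maximal solution, with lifetime $\tilde\tau$. By \eqref{consistent}, $\tilde U=U$ on $[0,\tau\wedge\tilde\tau)$. On $\{\tilde\tau<\tau\}$, the path of $U$ is continuous in $X^s$, with positive density, on the compact interval $[0,\tilde\tau]$. Since $H^s\subset W^{2,\infty}$, this contradicts \eqref{maxcond} for $\tilde U$. The event $\{\tau<\tilde\tau\}$ is excluded in the same way, so $\tilde\tau=\tau$ a.s. This completes the proof of Theorem \ref{thm:local}.\qed

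\appendix
\section{Appendix}
Besides It\^o's formula, for real processes and for a quadratic form on a Hilbert space, we use three standard facts; see \cite{DZ,RY}.
\begin{itemize}
\item A finite-dimensional stochastic differential equation whose drift and Hilbert-Schmidt diffusion coefficient are locally Lipschitz and of linear growth has a unique global solution for every $\mathfrak F_0$-measurable initial value.
\item If $\xi_n$ are progressively measurable and $\int_0^T\|\xi_n\|^2\,\dd t\to0$ in probability, then $\sup_{t\le T}\|\int_0^t\xi_n\,\dd W\|\to0$ in probability.
\item A nonnegative continuous local martingale that starts at $\eta$ reaches a level $\lambda>0$ with probability at most $\eta/\lambda$.
\end{itemize}
The next lemma is a known form of the stochastic Gronwall inequality; see \cite{S,G,AV}. We include its proof.

\begin{lemma}[Gronwall lemma in probability]\label{lem:gronwall}
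For each $n$ let $T_n$ be a bounded stopping time, and let $Y_n,D_n,h_n,\ell_n$ be nonnegative progressively measurable processes such that
\[
\dd Y_n+D_n\,\dd t\le(h_nY_n+\ell_n)\,\dd t+\dd M_n\qquad\text{on }[0,T_n].
\]
Suppose that $\int_0^{T_n}h_n\,\dd t$ is bounded in probability. If $Y_n(0)+\int_0^{T_n}\ell_n\,\dd t$ is bounded in probability, then so is $\sup_{t\le T_n}Y_n+\int_0^{T_n}D_n\,\dd t$. If the former tends to $0$ in probability, then so does the latter.
\end{lemma}

\begin{proof}
We drop the index $n$. Both assertions follow from the inequality
\[
\PP\Big(\sup_{t\le T}Y+\int_0^TD\,\dd t>\lambda\Big)\le\frac{2e^\kappa\eta}{\lambda}+\PP\Big(\int_0^Th\,\dd t>\kappa\Big)+\PP\Big(Y(0)+\int_0^T\ell\,\dd t>\eta\Big),
\]
valid for all $\lambda,\kappa,\eta>0$. To prove it, let $\psi(t)=\exp(-\int_0^th\,\dd t')$ and $\Lambda(t)=\eta+\int_0^t\psi\,\dd M$. The product rule gives $\dd(\psi Y)+\psi D\,\dd t\le\ell\,\dd t+\dd\Lambda$. Outside the two events on the right-hand side, it follows that
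\[
0\le e^{-\kappa}\Big(Y(t)+\int_0^tD\,\dd t'\Big)\le\Lambda(t)\qquad\text{for all }t\le T .
\]
If the event on the left-hand side also occurs, then $\Lambda$ exceeds $e^{-\kappa}\lambda/2$ before it becomes negative. Apply the third fact above to $\Lambda$ stopped at $T\wedge\inf\{t:\Lambda(t)<0\}$. It shows that this has probability at most $2e^\kappa\eta/\lambda$.
\end{proof}

\end{document}
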